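\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmI}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\FEt}{\textup{F\'Et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\et}{\textup{\'et}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
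\newcommand{\bM}{\mathbf{M}}
\newcommand{\limone}{\mathop{\varprojlim\nolimits^1}}

\begin{document}
\title{Drinfeld's Lemma beyond Quasi-Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld's lemma is known for products of connected algebraic stacks in which at most one factor fails to be quasi-compact and quasi-separated. We show that it is false without a hypothesis, already for two separated schemes of dimension one. It holds when all but possibly one factor are compactly connected, for instance locally Noetherian, and for stacks glued from countably many affine schemes this condition is also necessary. When it fails for countable stacks, the kernel is a free profinite group of rank $2^{\aleph_0}$. For arbitrary connected stacks we compute the kernel by a non-abelian $\varprojlim^1$.
\end{abstract}

\maketitle

\section{Introduction}

Drinfeld's lemma is a K\"unneth formula for fundamental groups over a finite field. Let $\sX_1,\dots,\sX_n$ be connected algebraic stacks over $\F_q$ and let $\sX$ be their product. The \emph{partial Frobenius} $\phi_i\colon\sX\to\sX$ is the $q$-Frobenius on the $i$-th factor and the identity on the others. Let $\FEt(\sX/\Phi)$ be the category of finite \'etale covers $E\to\sX$ with commuting isomorphisms $\varphi_i\colon E\to\phi_i^*E$ whose composite is the identification given by the $q$-Frobenius of $E$. This is a Galois category \cite[Theorem 1(1)]{Zha}. The projections induce a map
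\[
\rho\colon\pi_1^\et(\sX/\Phi)\longrightarrow\pi_1^\et(\sX_1)\times\dots\times\pi_1^\et(\sX_n),
\]
and the question is when $\rho$ is an isomorphism.

For quasi-compact and quasi-separated (qcqs) schemes it always is. This goes back to Drinfeld \cite[Theorem 2.1]{Dri}; see \cite[Theorem 8.1.4]{Lau}, \cite[Theorem 4.2.12]{Ked19}, \cite[Theorem 16.2.4]{SW} and \cite[Theorem 1.4]{Mul}, and see \cite{HRS} for a derived version for schemes of finite type. The most general statement about $\rho$ that we know of is due to L.~Zhang.

\begin{thm}[{\cite[Theorem 1(2)]{Zha}}]\label{zhang}
If at most one of the $\sX_i$ is not qcqs, then $\rho$ is an isomorphism.
\end{thm}

The hypothesis enters Zhang's proof through a spreading-out lemma, which is false without quasi-compactness \cite[Remark 8.2]{Zha}. This does not decide whether the theorem needs a hypothesis. (In the proof of \cite[Theorem 3.2]{Ked22}, Kedlaya points to \cite[Lemme 8.11]{Laf} for a reformulation that does not require qcqs schemes.) The following example shows that the statement about $\rho$ does need one.

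\begin{ex}\label{sine}
Let $\Nb=\N\cup\{\infty\}$ be the spectrum of the ring of eventually constant sequences in $\F_q$. Let $C$ be a chain of projective lines indexed by $\N$, with $\infty$ on each line glued to $0$ on the next. Glue $C$ and $\Nb\times\Gm$ along $\N\times\Gm$. The result $Z$ is an analogue of the topologist's sine curve, and it is connected because $C$ is dense in it.

The scheme $Z\times Z$ is covered by the opens $O=(C\times Z)\cup(Z\times C)$ and $V=(\Nb\times\Gm)^2$. Define $\delta\colon O\cap V\to\Z/2$ to be $1$ over the points $(m,m)\in\N^2$ and $0$ elsewhere. It is locally constant and invariant under $\phi_1,\phi_2$, so it glues the trivial double covers of $O$ and $V$ to an object of $\FEt(Z\times Z/\Phi)$. This object is trivial on $Z\times\{z\}$ and on $\{z\}\times Z$ for $z\in C$. It is not trivial, because $O$ is connected and $\delta$ has no locally constant extension to $V$. Hence $\rho$ is not an isomorphism (cf.~Lemma \ref{surj}).
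\end{ex}

In this paper we determine the right hypothesis. Call a nonempty quasi-separated stack \emph{compactly connected} if every quasi-compact subset lies in a connected quasi-compact subset, and \emph{$\sigma$-qcqs} if it is a countable union of quasi-compact subsets. Both notions extend to all algebraic stacks by means of an atlas (Definitions \ref{presentation} and \ref{cc}). A $\sigma$-qcqs stack is \emph{countable} if it can be presented by countably many spectra of countable rings. The scheme $Z$ is countable and not compactly connected.

\begin{thmI}[cf.~\S\ref{embedding} and \S\ref{drinfeld}]\label{main}
Let $\sX_1,\dots,\sX_n$ be connected algebraic stacks over $\F_q$. Then $\rho$ is surjective, and its kernel $N$ has the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If all but possibly one of the $\sX_i$ are compactly connected, then $N=1$.
\item If two of the $\sX_i$ are $\sigma$-qcqs and not compactly connected, then every finite group is a quotient of $N$.
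\item If all the $\sX_i$ are countable, then $N$ is either trivial or a free profinite group of rank $2^{\aleph_0}$.
\end{enumerate}
In particular, for $\sigma$-qcqs stacks, $\rho$ is an isomorphism if and only if at most one factor is not compactly connected.
\end{thmI}

Connected qcqs stacks are compactly connected, so (1) contains Theorem \ref{zhang}. So are connected locally Noetherian stacks, with no condition on the diagonal. Thus (1) applies to any product of these, such as a product of components of stacks of bundles on curves. (For quasi-separated stacks this consequence can also be deduced from Theorem \ref{zhang} by exhaustion.) Part (2) shows that neither ``quasi-compact'' nor ``quasi-separated'' can be deleted from Theorem \ref{zhang}, even for schemes.

Without countability there is still an exact criterion, but it necessarily involves the factors together. To state it, we exhaust a presentation of each $\sX_i$ by quasi-compact \emph{pieces} $K_i$. Each piece has a profinite set of components $\pi_0(K_i)$.

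\begin{thmI}[cf.~\S\ref{kernel} and \S\ref{examples}]\label{general}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item For arbitrary connected algebraic stacks $\sX_1,\dots,\sX_n$ over $\F_q$ and every finite group $G$, there is a bijection of pointed sets
\[
H^1(N,G)\cong\varinjlim_{\sX_1',\dots,\sX_n'}\ \limone_{K_1,\dots,K_n} C\bigl(\pi_0(K_1')\times\dots\times\pi_0(K_n'),G\bigr).
\]
Here $\sX_i'$ runs over the pointed connected finite \'etale covers of $\sX_i$, and $K_i'$ is the pullback of $K_i$ to $\sX_i'$. Thus $\rho$ is an isomorphism if and only if the right hand side is a point for all $G$.
\item There is no class of connected algebraic spaces such that, for $n=2$, the map $\rho$ is an isomorphism exactly when one of the two factors belongs to the class.
\end{enumerate}
\end{thmI}

The proofs use Drinfeld's lemma for affine schemes of finite type and the permanence of $\pi_1^\et$, but not Theorem \ref{zhang} or the spreading-out lemma. The main step is Proposition \ref{phantom}: a torsor which is trivial on the coordinate axes is trivial on every product of pieces. What remains is the problem of making these trivializations compatible, and it involves only the sets $\pi_0(K_i)$.

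Some of the ideas have precedents. The scheme $\Nb$ already appears in \cite[Remark 8.2]{Zha}. The dichotomy in Theorem \ref{main} is modelled on Gray's observation \cite{Gra} that $\varprojlim^1$ of a tower of countable groups is trivial or uncountable according as the Mittag-Leffler condition holds or fails, and the word ``phantom'' is borrowed from homotopy theory. K\"unneth formulas are also known to fail in the \v{C}ech cohomology of non-compact spaces; see Bredon's example in \cite{Kod}. Freeness is deduced from a criterion of Chatzidakis.

\bigskip
\noindent\textbf{Notation and conventions}
\begin{enumerate}[label=(\arabic*)]
\item Algebraic stacks are as in \cite{Sta}, with no separation hypothesis. Products without a subscript are over $\F_q$. Connected spaces are nonempty.
\item $C(P,\Omega)$ is the set of locally constant maps from $P$ to $\Omega$. A profinite set $P$ is also viewed as the scheme $\Spec C(P,\F_q)$.
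\item For a profinite group $\Pi$ and a finite group $G$, we write $H^1(\Pi,G)$ for the set of continuous homomorphisms $\Pi\to G$ up to conjugation in $G$.
\end{enumerate}

\section{The compact connectedness}

In this section $\sX$ is a single algebraic stack. Since it need not have any qcqs open substack, we work with quasi-compact parts of a presentation.

\begin{defn}
A \emph{graph over $\sX$} is a pair $K=(U_K,R_K)$ of affine schemes with maps $U_K\to\sX$ and $(s,t)\colon R_K\to U_K\times_\sX U_K$. A function $f$ on $U_K$ is \emph{$K$-invariant} if it is locally constant and $fs=ft$. We write $u\sim_Kw$ if no $K$-invariant function separates the points $u,w\in U_K$. Let $\pi_0(K)$ be the Stone space of the Boolean algebra of $K$-invariant clopen subsets of $U_K$.
\end{defn}

Thus $\pi_0(K)=U_K/{\sim_K}$, and the $K$-invariant functions are the locally constant functions on $\pi_0(K)$. An affine scheme $T\to\sX$, for example a geometric point, is regarded as the graph $(T,\emptyset)$.

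\begin{defn}\label{presentation}
A \emph{presentation} of $\sX$ consists of smooth surjections $U\to\sX$ and $(s,t)\colon R\to U\times_\sX U$, where $U$ and $R$ are disjoint unions of affine schemes. We call $\sX$ \emph{$\sigma$-qcqs} if both unions can be chosen countable, and \emph{countable} if in addition the affine schemes in them can be chosen to be spectra of countable rings. A \emph{piece} is a graph $K$ formed by quasi-compact clopen subschemes $U_K\subseteq U$ and $R_K\subseteq R$ with $s(R_K)\cup t(R_K)\subseteq U_K$.
\end{defn}

The pieces are directed under inclusion, and any quasi-compact subsets of $U$ and $R$ lie in a piece. If the two unions are countable, there is a cofinal sequence of pieces. A nonempty $\sX$ is connected if and only if every locally constant function $f$ on $U$ with $fs=ft$ is constant.

\begin{defn}\label{cc}
A piece $L$ \emph{connects} a subset of $U_L$ if all its points are $\sim_L$-equivalent. We call $\sX$ \emph{compactly connected} if it is nonempty and, for every piece $K$, some piece $L\supseteq K$ connects $U_K$.
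\end{defn}

\begin{lem}
This condition does not depend on the presentation.
\end{lem}
\begin{proof}
Suppose that it holds for $(U^*,R^*)$, and let $K$ be a piece of $(U,R)$. Choose an affine scheme $A$, \'etale over $U_K\times_\sX U^*$, which surjects onto $U_K$. Choose a piece $M$ of $(U^*,R^*)$ which connects the image of $A$, and an affine scheme $B$, \'etale over $U^*_M\times_\sX U$, which surjects onto $U^*_M$. The three affine schemes
\[
B\times_{U^*_M}B,\qquad B\times_{U^*_M,s}R^*_M\times_{t,U^*_M}B,\qquad A\times_{U^*_M}B
\]
map to $U\times_\sX U$. As $R\to U\times_\sX U$ is open and surjective, there is a piece $L\supseteq K$ such that $U_L$ contains the image of $B$ and the image of $R_L$ contains the images of these three schemes.

Let $f$ be $L$-invariant. By the first scheme, its pullback to $B$ descends to a locally constant function $f^*$ on $U^*_M$. By the second, $f^*$ is $M$-invariant, hence constant on $A$. By the third, $f$ and $f^*$ agree on $A$. So $f$ is constant on $U_K$.
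\end{proof}

\begin{prop}\label{criteria}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item A nonempty quasi-separated $\sX$ is compactly connected if and only if every quasi-compact subset of $|\sX|$ lies in a connected quasi-compact subset.
\item If $\sX$ is connected and has an atlas which is a locally connected scheme, then it is compactly connected. This applies to connected locally Noetherian stacks.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\sX_L$ be the open image of $U_L$. Since $U_L\times_\sX U_L$ is quasi-compact, the pieces $L$ for which $R_L$ surjects onto it are cofinal. For these, the $L$-invariant functions are the locally constant functions on $|\sX_L|$. In the space $|\sX_L|$, the component of a point is the intersection of its clopen neighborhoods \cite[Tag 005F]{Sta}. Hence $L$ connects $U_K$ if and only if $|\sX_K|$ lies in one component of $|\sX_L|$. Such a component is quasi-compact, and every connected quasi-compact set lies in such a component for some $L$.

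(2) Take $U$ locally connected. Its components are clopen and quasi-compact. Join two of them by an edge whenever some point of $R$ has its source in one and its target in the other. The resulting combinatorial graph is connected because $\sX$ is. So the finitely many components meeting $U_K$ lie in a finite connected subgraph. A piece containing the vertices of this subgraph, and a point of $R$ for each of its edges, connects $U_K$.
\end{proof}

Let $\sX'\to\sX$ be finite \'etale and surjective. A presentation $(U,R)$ pulls back to a presentation $(U',R')$ of $\sX'$, and the pullbacks $K'$ of the pieces $K$ are cofinal among its pieces.

\begin{lem}\label{covers}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $u\sim_Kw$ and $u'\in U'_K$ lies over $u$, then $u'\sim_{K'}w'$ for some $w'$ over $w$.
\item If $\sX'$ is connected, then it is compactly connected if and only if $\sX$ is.
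\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise some $K'$-invariant clopen set contains $u'$ and misses the finite fiber over $w$. Its image in $U_K$ is clopen. It is $K$-invariant, since $R'_K$ is the pullback of $U'_K$ along both $s$ and $t$. This image separates $u$ from $w$, a contradiction.

(2) If $L'$ connects $U'_K$, then $L$ connects $U_K$. Conversely, let $\sX$ be compactly connected. Fix $u\in U$ and let $F\subseteq U'$ be its fiber. As $F$ is finite, the relations $\sim_{L'}$ on $F$ are equal to a single relation $\approx$ for all large $L$. Given a piece $K$ containing $u$, take such an $L\supseteq K$ which connects $U_K$. By (1), every $z\in U'_K$ is $\sim_{L'}$-equivalent to a point of $F$. The class $f(z)\in F/{\approx}$ of this point is independent of all choices. On $U'_K$ the function $f$ has finitely many fibers, all closed, so $f$ is locally constant on $U'$. It satisfies $fs=ft$, so it is constant. This says that $L'$ connects $U'_K$.
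\end{proof}

\begin{lem}\label{pairs}
Let $\sX$ be connected and not compactly connected, with a presentation that has a cofinal sequence of pieces. Then there is a piece $K$ with the following property. For every piece $L\supseteq K$ and every $r\geq1$, there are a piece $M\supseteq L$ and points $u_1,w_1,\dots,u_r,w_r\in U_K$ which have $2r$ distinct images in $\pi_0(L)$ and satisfy $u_a\sim_Mw_a$ for all $a$.
\end{lem}
\begin{proof}
Let $K^0\subseteq K^1\subseteq\cdots$ be a cofinal sequence of nonempty pieces. Suppose that for every $j$ the relations $\sim_{K^m}$ on $U_{K^j}$ stabilize as $m\to\infty$. The quotients $P_j$ by the stable relations are profinite, and the maps $P_j\to P_{j+1}$ are continuous injections. So every locally constant function on $P_j$ extends successively to $P_{j+1},P_{j+2},\dots$. This gives a locally constant function $f$ on $U$ with $fs=ft$, which must be constant. Hence every $P_j$ is a point and $\sX$ is compactly connected, contrary to the hypothesis.

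So there is a piece $K$ on which the relations do not stabilize. Let $P$ be the image of $U_K$ in $\pi_0(L)$. Call two points of $P$ equivalent if they become equal in some $\pi_0(M)$. Infinitely many points of $P$ lie in classes with more than one element, since otherwise the relations would stabilize. Choose $r$ disjoint pairs of equivalent points, and an $M$ that identifies each pair.
\end{proof}

\section{Torsors on products of graphs}

From now on $\sX=\sX_1\times\dots\times\sX_n$. We use the following known results. Note that $\FEt(\sX/\Phi)=\FEt(\sX_1)$ if $n=1$.
\begin{enumerate}[label=(\Alph*)]
\item If the $\sX_i$ are connected, then $\FEt(\sX/\Phi)$ is a Galois category \cite[Theorem 1(1)]{Zha}.
\item If the $\sX_i$ are connected affine schemes of finite type, then $\rho$ is an isomorphism \cite[Theorem 8.1.4]{Lau}, \cite[Theorem 1.4]{Mul}.
\item (Permanence.) For an algebraically closed field $k\supseteq\F_q$, viewed as an additional factor, the pullback $\FEt(\sX/\Phi)\to\FEt(\sX\times\Spec k/\Phi)$ is an equivalence \cite[Remark 6.2 and Corollary 7.2]{Zha}. This rests on \cite[Lemma 4.2.6]{Ked19} and \cite[Theorem II]{DTZ}.
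\end{enumerate}

Let $G$ be a finite group. A \emph{$G$-torsor} will always mean a right $G$-torsor $E$ in $\FEt(\sX/\Phi)$. For maps $T_i\to\sX_i$, let $E(T_1,\dots,T_n)$ be the set of sections of $E$ over $\prod T_i$ which are compatible with the $\varphi_i$. Torsors and their sections satisfy smooth descent in each variable.

\begin{lem}\label{affine}
Let $T_1,\dots,T_n$ be affine schemes and $T=\prod T_i$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The locally constant functions on $T$ which are invariant under all $\phi_i$ are the locally constant functions on $\prod\pi_0(T_i)$.
\item For every $G$-torsor $E$ on $T$, there are finite \'etale surjections $T_i'\to T_i$ such that $E(T_1',\dots,T_n')\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Write each $T_i$ as a cofiltered limit of affine schemes of finite type. The transition maps commute with Frobenius. The function, or the torsor with its $\varphi_i$, descends to a finite level together with the finitely many identities that it satisfies \cite[8.8.2, 8.10.5, 17.7.8]{EGA}. So we may assume that the $T_i$ are of finite type, hence have finitely many components. On each product of components, (1) follows from (A) and (2) from (B). For (2), take over each component of $T_i$ a common cover for the finitely many products in which it occurs.
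\end{proof}

Let $\bK=(K_1,\dots,K_n)$, where $K_i$ is a graph over $\sX_i$, and put $P_\bK=\prod\pi_0(K_i)$. Let $E(\bK)$ be the set of $\sigma\in E(U_{K_1},\dots,U_{K_n})$ such that, for every $i$,
\[
s^*\sigma=t^*\sigma\quad\text{in}\quad E(U_{K_1},\dots,R_{K_i},\dots,U_{K_n}).
\]
By Lemma \ref{affine}(1), $E(\bK)$ is either empty or a principal homogeneous space under $C(P_\bK,G)$. If presentations $(U_i,R_i)$ of the $\sX_i$ are fixed, descent gives
\begin{equation}\label{limit}
E(\sX_1,\dots,\sX_n)=\varprojlim_{\bK}E(\bK),
\end{equation}
where $\bK$ runs over the tuples of pieces. We call $E$ \emph{phantom} if $E(\bK)\neq\emptyset$ for all tuples of pieces.

Assume now that the $\sX_i$ are connected. Fix geometric points $\bar x_i\colon\Spec k\to\sX_i$. We say that $E$ is \emph{trivial on the axes} if $E(\bar x_1,\dots,\sX_i,\dots,\bar x_n)\neq\emptyset$ for every $i$.

\begin{prop}\label{phantom}
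If $E$ is trivial on the axes, then $E(\bK)\neq\emptyset$ for every tuple $\bK$ of graphs. In particular, $E$ is phantom.
\end{prop}
\begin{proof}
\textbf{Step 1, cocycles.} For a graph $K$ and a finite \'etale surjection $T\to U_K$, consider the graph
\[
\bigl(T,\ (T\times_{U_K}T)\sqcup(T\times_{U_K,s}R_K\times_{t,U_K}T)\bigr).
\]
By descent, replacing an entry $K$ of $\bK$ by this \emph{refinement} does not change $E(\bK)$. So by Lemma \ref{affine}(2) we may assume that there is a section $\sigma\in E(U_{K_1},\dots,U_{K_n})$. Put $V_i=\pi_0(U_{K_i})$ and $A_i=\pi_0(R_{K_i})$. In the $i$-th variable we have $t^*\sigma=s^*\sigma\cdot c_i$ for some
\[
c_i\in C(V_1\times\dots\times A_i\times\dots\times V_n,G).
\]
For $i\neq j$, $a\in A_i$ and $b\in A_j$, comparing the four pullbacks of $\sigma$ gives
\begin{equation}\label{square}
c_i(a,sb)\,c_j(ta,b)=c_j(sa,b)\,c_i(a,tb),
\end{equation}
where the other variables are suppressed. For $f\in C(\prod V_i,G)$, the section $\sigma f$ lies in $E(\bK)$ if and only if
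\begin{equation}\label{cobound}
f(sa,v)=c_i(a,v)\,f(ta,v)\qquad\text{for all $i$, all $a\in A_i$ and all }v\in\textstyle\prod_{j\neq i}V_j.
\end{equation}
Similarly, fix $i$, and let $\bar y_j$ ($j\neq i$) be geometric points of $U_{K_j}$ with image $v\in\prod_{j\neq i}V_j$. Then
\begin{equation}\label{line}
E(\bar y_1,\dots,K_i,\dots,\bar y_n)\neq\emptyset
\end{equation}
if and only if there is an $h\in C(V_i,G)$ with $h(sa)=c_i(a,v)h(ta)$ for all $a\in A_i$. Since $c_i$ is a locally constant function on a product of profinite sets, this condition is locally constant in $v$.

\textbf{Step 2, moving the axes.} We claim that \eqref{line} holds for every graph $K_i$ over $\sX_i$ and all geometric points $\bar y_j$ of the $\sX_j$. It holds for $\bar y_j=\bar x_j$. Let us vary one point $\bar y_j$ and keep the others fixed. For an affine scheme $T\to\sX_j$, apply Step 1 with $T$ as the $j$-th graph and the fixed points as the remaining graphs. We obtain a finite \'etale surjection $T'\to T$ such that, for geometric points $\bar y_j$ of $T'$, the validity of \eqref{line} is a locally constant function on $T'$.

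Taking for $T$ a geometric point shows that the validity of \eqref{line} depends only on the image of $\bar y_j$ in $|\sX_j|$. Taking $T$ smooth over $\sX_j$ shows that it is locally constant on $|\sX_j|$. As $\sX_j$ is connected, it is constant. The claim follows by changing the points one at a time.

\textbf{Step 3, finite graphs.} Return to the situation of Step 1. For each $i$, only finitely many functions $c_i(-,v)$ occur, and by Step 2 we can choose a function $h$ for each of them. Choose finite discrete quotients $V_i\to\bar V_i$ and $A_i\to\bar A_i$, compatible with $s$ and $t$, through which all the $c_i$ and all the chosen $h$ factor. Let $\Delta_i$ be the finite one-dimensional cell complex with vertices $\bar V_i$ and oriented edges $\bar A_i$.

The $c_i$ label the edges of $\Delta=\prod\Delta_i$ by elements of $G$. By \eqref{square}, the product of the labels around every $2$-cell is $1$. Hence at each vertex $(v_1,\dots,v_n)$ the labels define a homomorphism
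\[
\pi_1(\Delta_1,v_1)\times\dots\times\pi_1(\Delta_n,v_n)\longrightarrow G.
\]
The functions $h$ show that it is trivial on each factor, so it is trivial. Choose a base vertex in each component of $\Delta$, and let $f(v)$ be the product of the labels along any path from $v$ to the base vertex. Then $f$ satisfies \eqref{cobound}.
\end{proof}

\section{The kernel of $\rho$}\label{kernel}

Let the $\sX_i$ be connected, and put $\Pi=\pi_1^\et(\sX/\Phi)$ with base point $(\bar x_1,\dots,\bar x_n)$. By a \emph{product cover} we mean $\sX'=\prod\sX_i'$, where each $\sX_i'\to\sX_i$ is a connected finite \'etale cover with a lift of $\bar x_i$. Put $\Pi'=\pi_1^\et(\sX'/\Phi)$.

\begin{lem}\label{surj}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item The map $\rho$ is surjective, and $\Pi'=\rho^{-1}\bigl(\prod\pi_1^\et(\sX_i')\bigr)$. So $N$ is the intersection of the groups $\Pi'$, and it is unchanged when $\sX$ is replaced by $\sX'$.
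\item For every finite group $G$, we have $H^1(N,G)=\varinjlim_{\sX'}H^1(\Pi',G)$. Moreover, $N=1$ if and only if every torsor becomes trivial on some product cover.
\item Every torsor becomes trivial on the axes of some product cover. If $N=1$, then a torsor which is trivial on the axes is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The category of objects over $\sX'$ in $\FEt(\sX/\Phi)$ is $\FEt(\sX'/\Phi)$, which is Galois by (A). So $\sX'$ is a connected object. In other words, $\Pi$ acts transitively on the product of the fibers of the $\sX_i'$, and $\Pi'$ is the stabilizer of the base point. Taking the $\sX_i'$ Galois gives the surjectivity.

(2) By compactness, every open subgroup containing $N$ contains some $\Pi'$. A homomorphism $\beta\colon N\to G$ extends to $NM$, where $M$ is an open normal subgroup of $\Pi$ with $M\cap N\subseteq\ker\beta$. Two homomorphisms on an open subgroup which agree on $N$ agree on an open subgroup containing $N$. This proves the formula. Finally, a torsor becomes trivial on some $\sX'$ exactly when its homomorphism $\Pi\to G$ kills $N$.

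(3) By (C), the restriction of a torsor to the $i$-th axis comes from a torsor on $\sX_i$. Take for $\sX_i'$ a component of the latter. By (C) again, the $i$-th axis gives a map $\pi_1^\et(\sX_i)\to\Pi$ whose composite with $\rho$ is the inclusion of the $i$-th factor. If $N=1$, the images of these maps generate $\Pi$.
\end{proof}

Recall the definition of $\varprojlim^1$ for an inverse system of groups $(G_\bK)$ over a directed set. A \emph{cocycle} is a family $g_{\bK\bL}\in G_\bK$, for $\bK\subseteq\bL$, with $g_{\bK\bM}=g_{\bK\bL}\,g_{\bL\bM}$. We omit the transition maps from the notation. The pointed set $\varprojlim^1G_\bK$ is the set of cocycles modulo the changes $g_{\bK\bL}\mapsto h_\bK^{-1}g_{\bK\bL}h_\bL$ with $h_\bK\in G_\bK$.

\begin{lem}\label{glue}
Fix presentations $(U_i,R_i)$, and let $\bK$ run over a cofinal set of tuples of pieces. For a phantom torsor $E$, choose $\sigma_\bK\in E(\bK)$ and write $\sigma_\bL=\sigma_\bK\,g_{\bK\bL}$ in $E(\bK)$. This gives a bijection between the isomorphism classes of phantom $G$-torsors and $\varprojlim^1_\bK C(P_\bK,G)$.
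\end{lem}
\begin{proof}
The class of $g$ does not depend on the $\sigma_\bK$. If $E$ and $\tilde E$ have the same class, we can choose their sections so that the cocycles are equal. The isomorphisms $\sigma_\bK\mapsto\tilde\sigma_\bK$ then glue over $U=\prod U_i$ and descend to $\sX$.

Conversely, let $g$ be a cocycle. Use it to glue the trivial torsors on the opens $\prod U_{K_i}$. This gives a torsor $E_U$ on $U$, with partial Frobenius actions and with sections $\sigma_\bK$ satisfying $\sigma_\bL=\sigma_\bK g_{\bK\bL}$. The space $U\times_\sX U$ is the directed union of the open images $W_\bK$ of $\prod R_{K_i}$. Let $p_1,p_2$ be its projections, and identify $p_1^*E_U$ with $p_2^*E_U$ over $W_\bK$ by $p_1^*\sigma_\bK\mapsto p_2^*\sigma_\bK$.

These identifications are compatible, because $p_1^*g_{\bK\bL}=p_2^*g_{\bK\bL}$ on $W_\bK$. They commute with the partial Frobenii. They satisfy the cocycle condition, because locally on $U\times_\sX U\times_\sX U$ the three projections land in a single $W_\bK$. So $E_U$ descends to a torsor $E$ on $\sX$.

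It remains to see that $\sigma_\bK\in E(\bK)$. The scheme $U_{K_1}\times\dots\times R_{K_i}\times\dots\times U_{K_n}$ maps into $W_\bL$ for some $\bL\supseteq\bK$. On it the two pullbacks of $\sigma_\bL$ agree, and so do those of $g_{\bK\bL}$. Hence so do those of $\sigma_\bK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)]
Give each product cover the pulled back presentations. By Lemma \ref{glue}, the $\varprojlim^1$ term is the subset of $H^1(\Pi',G)$ formed by the phantom torsors, compatibly with change of $\sX'$. By Lemma \ref{surj}(3) and Proposition \ref{phantom}, every class in $H^1(\Pi',G)$ becomes phantom on a further product cover. Now apply Lemma \ref{surj}(2).
\end{proof}

\section{Embedding problems for the kernel}\label{embedding}

For a tower, a cocycle is just a sequence with no relations among its terms. We use this freedom to construct many quotients of $N$.

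\begin{thm}\label{solutions}
Suppose that all the $\sX_i$ are connected and $\sigma$-qcqs, and that $\sX_1$ and $\sX_2$ are not compactly connected. Let $\alpha\colon N\to G$ and $\pi\colon\tilde G\to G$ be continuous surjections, with $\tilde G$ finite and $H=\ker\pi\neq1$. Then there are at least $2^{\aleph_0}$ continuous surjections $\beta\colon N\to\tilde G$ with $\pi\beta=\alpha$.
\end{thm}
\begin{proof}
\textbf{Step 1, choice of a tower.} Fix presentations by countably many affine schemes. By Lemma \ref{covers}(2), passing to a product cover preserves the hypotheses. So by Theorem \ref{general}(1) we may assume that $\alpha$ comes from a phantom $G$-torsor $E$ on $\sX$.

Using Lemma \ref{pairs} for $\sX_1$ and $\sX_2$, choose inductively a cofinal sequence $\bK^0\subseteq\bK^1\subseteq\cdots$ of tuples of nonempty pieces with the following two properties, where $P^r=\pi_0(K_1^r)$ and $Q^r=\prod_{i\geq2}\pi_0(K_i^r)$.
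\begin{enumerate}[label=(\alph*)]
\item The image of $Q^0$ in every $Q^r$ is infinite.
\item For each $r\geq1$ there are points $u_1,w_1,\dots,u_r,w_r\in U_{K_1^0}$, depending on $r$, which have $2r$ distinct images in $P^r$ and such that $u_a$ and $w_a$ have the same image in $P^{r+1}$.
\end{enumerate}

Let $\Lambda$ be a finite group. By Lemma \ref{glue}, any sequence $g=(g_r)_{r\geq0}$ with $g_r\in C(P^r\times Q^r,\Lambda)$ defines a $\Lambda$-torsor $E_g$, with sections $\sigma_r\in E_g(\bK^r)$ such that $\sigma_{r+1}=\sigma_rg_r$. Let $\beta_g\colon N\to\Lambda$ be the associated homomorphism, defined up to conjugation. We have $E=E_{\bar g}$ for some sequence $\bar g$ with values in $G$. For $1\leq a\leq r$ and $v\in Q^0$, put
\[
F_r=g_0g_1\cdots g_r\in C(P^0\times Q^0,\Lambda),\qquad D_r^g(a,v)=F_r(u_a,v)\,F_r(w_a,v)^{-1}.
\]
Suppose that $H$ is a subgroup of $\Lambda$. We call $g$ \emph{generic at $r$} if there are $\delta_1,\dots,\delta_r\in\Lambda$ and points $v_\nu\in Q^0$, indexed by all maps $\nu\colon\{1,\dots,r\}\to H$, such that
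\[
D_r^g(a,v_\nu)=\delta_a\,\nu(a)\qquad\text{for all $a$ and $\nu$.}
\]

\textbf{Step 2, fixed points.} \emph{Claim: let $g$ be generic at infinitely many $r$, and let $\Omega$ be a finite $\Lambda$-set. If $\beta_g(N)$ fixes a point of $\Omega$, then so does $H$.}

The point is fixed by some $\Pi'$, so $E_g\times^\Lambda\Omega$ has an equivariant section over a product cover $\sX'$. Write it as $[\sigma_r,h_r]$ over the pullback of $\bK^r$. Then $h_r\in C(P'^r\times Q'^r,\Omega)$, where the primes denote the corresponding sets for $\sX'$, and $h_0=F_rh_{r+1}$ on $P'^0\times Q'^0$. Choose a partition of $P'^0$ into finitely many, say $e$, parts such that $h_0(u,v)$ depends on $u$ only through its part. Take $r\geq e^2|\Lambda||H|$ at which $g$ is generic.

By Lemma \ref{covers}(1), the points $u_a,w_a$ have lifts $u_a',w_a'$ with the same image in $P'^{r+1}$. Therefore, for any $v'\in Q'^0$ over $v\in Q^0$,
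\begin{equation}\label{transport}
h_0(u_a',v')=D_r^g(a,v)\,h_0(w_a',v').
\end{equation}
By the pigeonhole principle, there is a set $I$ of $|H|$ indices $a$ on which $\delta_a$, the part of $u_a'$ and the part of $w_a'$ are all constant. Choose $\nu$ with $\nu(I)=H$, and a lift $v'$ of $v_\nu$. Then $\delta=\delta_a$, $y=h_0(u_a',v')$ and $z=h_0(w_a',v')$ do not depend on $a\in I$. By \eqref{transport}, $\delta hz=y$ for all $h\in H$. So $H$ fixes $z$.

\textbf{Step 3, construction of lifts.} Fix $r\geq1$. The tuple $(D_r^{\bar g}(a,v))_a\in G^r$ takes finitely many values as $v$ varies. So by (a) we can choose points $v_\nu\in Q^0$, one for each $\nu\colon\{1,\dots,r\}\to H$, which have distinct images in $Q^r$ and for which $D_r^{\bar g}(a,v_\nu)$ is independent of $\nu$. Choose $\delta_a\in\tilde G$ lifting this element of $G$.

For $A\subseteq\{1,2,\dots\}$ we construct a sequence $g^A$ with values in $\tilde G$ which lifts $\bar g$ and satisfies
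\begin{equation}\label{pattern}
D_r^{g^A}(a,v_\nu)=\begin{cases}\delta_a\,\nu(a)&\text{if }r\in A,\\ \delta_a&\text{if }r\notin A.\end{cases}
\end{equation}
Take any lift $g_0^A$, and suppose that $g^A_0,\dots,g^A_{r-1}$ are chosen. By (b), the points $(u_a,v_\nu)$ and $(w_a,v_\nu)$ are pairwise distinct in the profinite set $P^r\times Q^r$. So there is a locally constant lift $g_r^A$ of $\bar g_r$ taking any prescribed lifts as its values at these points. As the value at $(u_a,v_\nu)$ runs through its $H$-coset, $D_r^{g^A}(a,v_\nu)$ runs through $\delta_aH$. Hence \eqref{pattern} can be arranged.

\textbf{Step 4, final conclusion.} The torsor $E_{g^A}$ lifts $E$. So its homomorphism $\beta_A\colon N\to\tilde G$ satisfies $\pi\beta_A=\alpha$ after a conjugation. Let $A$ be infinite and put $M=\beta_A(N)$. By Step 2, $H$ fixes a point of $\tilde G/M$. Since $H$ is normal, $H\subseteq M$. Since also $\pi(M)=G$, the map $\beta_A$ is surjective.

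Suppose that $A\setminus B$ is infinite and $\beta_A=\beta_B$. The sequence $(g^A,g^B)$ has values in $\Lambda=\tilde G\times\tilde G$. By \eqref{pattern}, it is generic for the subgroup $H\times1$ at every $r\in A\setminus B$. Let $\Lambda$ act on $\Omega=\tilde G$ by $(x,y)z=xzy^{-1}$. Then $(\beta_A,\beta_B)(N)$ fixes $1$, while $H\times1$ has no fixed point. This contradicts Step 2. As there are $2^{\aleph_0}$ infinite sets $A$ with pairwise infinite differences, the theorem follows.
\end{proof}

\section{Drinfeld's lemma}\label{drinfeld}

\begin{proof}[Proof of Theorem \ref{main}]
The surjectivity of $\rho$ is Lemma \ref{surj}(1).

(1) Say $\sX_1,\dots,\sX_{n-1}$ are compactly connected. We must show that every torsor $E$ becomes trivial on a product cover. By Lemmas \ref{surj}(3) and \ref{covers}(2), we may assume that $E$ is trivial on the axes. We show that it is then trivial. Fix presentations, lift $\bar x_i$ to $U_i$, and choose $\tau\in E(\bar x_1,\dots,\bar x_{n-1},\sX_n)$.

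Consider tuples $\bK$ of pieces containing the $\bar x_i$. Call $\sigma\in E(\bK)$ \emph{normalized} if it agrees with $\tau$ in $E(\bar x_1,\dots,\bar x_{n-1},K_n)$. Normalized sections exist: $E(\bK)\neq\emptyset$ by Proposition \ref{phantom}, and any section can be corrected by an element of $C(\pi_0(K_n),G)$.

Given $\bK$, choose $\bL\supseteq\bK$ such that $L_i$ connects $U_{K_i}$ for all $i<n$. Two normalized sections in $E(\bL)$ differ by a function on $P_\bL$ which equals $1$ on $\{(\bar x_1,\dots,\bar x_{n-1})\}\times\pi_0(L_n)$. This set contains the image of $P_\bK$, so the two sections have the same restriction $\sigma_\bK\in E(\bK)$. Restrictions of normalized sections are normalized, so $\sigma_\bK$ does not depend on $\bL$ and the $\sigma_\bK$ are compatible. By \eqref{limit} they define a section of $E$ over $\sX$.

(2) Say the two factors are $\sX_1$ and $\sX_2$, and let $N_{12}\subseteq\Pi_{12}$ be the kernel and the fundamental group for $\sX_1\times\sX_2$. By (C), restriction to $\sX_1\times\sX_2\times\bar x_3\times\dots\times\bar x_n$ gives a section $\iota$ of the projection $\Pi\to\Pi_{12}$. The components of $\rho\iota$ with index $i\geq3$ are trivial, so $\iota(N_{12})\subseteq N$. Hence $N$ surjects onto $N_{12}$. By Theorem \ref{solutions} with $G=1$, every finite group is a quotient of $N_{12}$.

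(3) Suppose that $N\neq1$. By (1), two factors are not compactly connected, so Theorem \ref{solutions} applies. An object of $\FEt(\sX/\Phi)$ is determined by its pullback to $\prod U_i$, the $\varphi_i$ on it, and the descent isomorphism over $\prod R_i$. These two schemes are countable disjoint unions of spectra of countable rings. So there are at most $2^{\aleph_0}$ isomorphism classes of objects. It follows that $\Pi$, and hence $N$, has at most $2^{\aleph_0}$ open subgroups.

Therefore $N$ has rank $2^{\aleph_0}$, and every embedding problem as in Theorem \ref{solutions} has exactly $2^{\aleph_0}$ surjective solutions. By a theorem of Chatzidakis \cite[Theorem 25.1.7]{FJ}, a profinite group of infinite rank $\mathfrak m$ is free if every finite embedding problem for it with nontrivial kernel has exactly $\mathfrak m$ surjective solutions. So $N$ is free.
\end{proof}

\section{Counterexamples}\label{examples}

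We first give three connected countable stacks which are not compactly connected. By Theorem \ref{main}, the kernel $N$ for the product of any two of them, equal or not, is free of rank $2^{\aleph_0}$.

\begin{ex}\label{three}
(1) The scheme $Z$ of Example \ref{sine} is reduced of dimension one, and its local rings are Noetherian. It is separated, because the image of $\N\times\Gm$ in $C\times(\Nb\times\Gm)$ is a locally finite union of closed graphs. Take a Zariski presentation in which $\Nb\times\Gm$ is one of the charts. A piece containing this chart links only finitely many of the lines $\{m\}\times\Gm$ to other charts, and each remaining line is an invariant clopen set. So no piece connects this chart.

(2) In the construction of $Z$, replace $C$ by the affine cone $\Spec(\F_q+xA[x])$, where $A=C(\Nb,\F_q)$. The cone is connected, since its ring is graded with degree zero part $\F_q$. It contains $\Nb\times\Gm$ as the open set $x\neq0$. Gluing a second copy of $\Nb\times\Gm$ to it along $\N\times\Gm$ gives a connected \emph{quasi-compact} scheme. It is not compactly connected, by the argument in (1).

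(3) Let $\sA$ be the quotient of $\Nb$ by the \'etale equivalence relation
\[
\Nb\sqcup\{(m,m')\in\N^2: m\neq m'\}\rightrightarrows\Nb,
\]
which identifies all the points of $\N$. This is a connected quasi-compact algebraic space with two points. A piece contains only finitely many pairs $(m,m')$, so no piece connects $\Nb$.
\end{ex}

Now let $B$ be the profinite group $(\Z/2)^\N$, and let $\Gamma$ be the same group with the discrete topology. Let $B^*=\Hom(\Gamma,\Z/2)$, a profinite group. Let $W\subseteq B^*$ be the subgroup of characters which are continuous on $B$, with the discrete topology. It is countable, hence proper, and it is dense because it separates the points of $\Gamma$. The quotients by translation
\[
\sY=B/\Gamma,\qquad\sY^*=B^*/W
\]
are connected quasi-compact algebraic spaces.

\begin{prop}\label{uncountable}
The map $\rho$ is not an isomorphism for $\sY^*\times\sY$. It is an isomorphism for $\sA\times\sY$.
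\end{prop}
\begin{proof}
\textbf{Step 1, the first assertion.} Let $\gamma\in\Gamma$ and $w\in W$ act on $B^*\times B\times\Z/2$ by
\[
\gamma(\xi,b,a)=(\xi,\,b+\gamma,\,a+\xi(\gamma)),\qquad w(\xi,b,a)=(\xi+w,\,b,\,a+w(b)).
\]
These actions commute. With $\varphi_1=\varphi_2=\mathrm{id}$, they define a $\Z/2$-torsor on $\sY^*\times\sY$ which is trivial on the axes $\xi=0$ and $b=0$. A section would be a locally constant function $f$ with $f(\xi,b+\gamma)=f(\xi,b)+\xi(\gamma)$. This would make every $\xi\in B^*$ continuous on $B$. So the torsor is not trivial, and Lemma \ref{surj}(3) applies.

\textbf{Step 2, a Baire argument.} Let $\sY'\to\sY$ be a connected finite \'etale cover of degree $d$, and put $B'=B\times_\sY\sY'$. Let $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ be subgroups with union $\Gamma$. We claim that for large $j$ every $\Gamma_j$-invariant locally constant function on $B'$ is constant.

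By Baire's theorem, the closure of some $\Gamma_j$ in $B$ is open, hence of finite index. So $\Gamma_j$ is dense for large $j$. Every nonempty $\Gamma_j$-invariant clopen subset of $B'$ then surjects onto $B$, so at most $d$ such sets can be pairwise disjoint. The Boolean algebras of $\Gamma_j$-invariant clopen sets are therefore finite, and they decrease with $j$. They stabilize at the algebra of $\Gamma$-invariant clopen sets, which is $\{\emptyset,B'\}$.

\textbf{Step 3, the second assertion.} Let $E$ be a $G$-torsor on $\sA\times\sY$. The space $\sA$ has only two points, both defined over $\F_q$. So by (C) there is a connected finite \'etale cover $\sY'$ with $E(\bar u,\sY')\neq\emptyset$ for every geometric point $\bar u$ of $\sA$. Fix a geometric point $\bar y$ of $B'$. By (C) again, there are a connected finite \'etale cover $\sA'\to\sA$ and a section $\tau\in E(\sA',\bar y)$. We show that $E$ is trivial on $\sA'\times\sY'$.

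Let $(U',R')$ be the pullback to $\sA'$ of the presentation of $\sA$. The set $V=\pi_0(U')$ is metrizable, as $U'$ is the spectrum of a countable ring. By Proposition \ref{phantom} there is a section $\sigma\in E(U',B')$, and we may assume that it agrees with $\tau$ on $(U',\bar y)$. For $\gamma\in\Gamma$ write $\gamma^*\sigma=\sigma c_\gamma$, with $c_\gamma\in C(V\times\pi_0(B'),G)$. By the choice of $\sY'$, for each $v\in V$ there is an $f_v\in C(\pi_0(B'),G)$ with
\[
f_v(\bar y)=1,\qquad f_v(b)=c_\gamma(v,b)\,f_v(\gamma b)\quad\text{for all }\gamma,b.
\]

Let $v_m\to v$ be a convergent sequence in $V$. For each $\gamma$ we have $c_\gamma(v_m,-)=c_\gamma(v,-)$ for large $m$, and then $f_v^{-1}f_{v_m}$ is $\gamma$-invariant. So the subgroups
\[
\Gamma_j=\{\gamma:\ f_v^{-1}f_{v_m}\text{ is $\gamma$-invariant for all }m\geq j\}
\]
increase and have union $\Gamma$. By Step 2, $f_{v_m}=f_v$ for large $m$. Hence $v\mapsto f_v$ is locally constant, and we get a section $\sigma f\in E(U',\sY')$ which agrees with $\tau$ on $(U',\bar y)$.

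Over an affine open $T\subseteq R'$, the two pullbacks of $\sigma f$ differ by a $\Gamma$-invariant locally constant function on $\pi_0(T)\times\pi_0(B')$. Such a function is independent of the second variable. It equals $1$ at $\bar y$, because $\tau$ is defined over $\sA'$. So $\sigma f$ descends to $\sA'\times\sY'$, and $N=1$ by Lemma \ref{surj}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
Suppose that such a class exists. Since $\rho$ is not an isomorphism for $\sA\times\sA$ or for $\sY^*\times\sY$, neither $\sA$ nor $\sY$ belongs to it. But $\rho$ is an isomorphism for $\sA\times\sY$.
\end{proof}

By Theorem \ref{main}(1) and Proposition \ref{uncountable}, the space $\sY$ is not compactly connected. So the pair $(\sA,\sY)$ also shows that the $\sigma$-qcqs hypothesis in Theorem \ref{main}(2) cannot be dropped, even for one of the two factors.

\end{document}
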